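# The optimal order of strong approximation of SDEs uniformly in time

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how well a dissipative, non-contractive SDE can be approximated pathwise over arbitrarily long times. For nondegenerate additive noise, consider all methods that use $N$ prescribed values of the Brownian motion per unit time. Their best uniform-in-time $L^p$ error is $N^{-\min(1,p_*/p)+o(1)}$, where $p_*$ is the threshold at which the moment Lyapunov exponent stops being negative. The tamed Euler method attains this order, and the order is positive if and only if the top Lyapunov exponent is negative. For non-commutative multiplicative noise, under two further conditions, the formula holds with half the exponent. We also show that the normalized tamed Euler error has a limit law as the step size tends to zero and time tends to infinity, in any manner. Under a rank condition, this law has finite $p$-th moment exactly when $p<p_*$.

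## 1. Results

### 1.1 Setting

Consider
$$dX_t=f(X_t)\,dt+\sum_{i=1}^m g_i(X_t)\,dW^i_t,\qquad X_0=x_0\in\mathbb R^d. \tag{1}$$
Put $g=(g_1,\dots,g_m)$ and $w(x)=(1+|x|^2)^{1/2}$. Write $\|Z\|_p=(\mathbb E|Z|^p)^{1/p}$ for every $p>0$. We assume throughout:

* **(H1)** $f$ and $g$ are $C^2$, their second derivatives grow at most polynomially, and $gg^\top$ is invertible everywhere.
* **(H2)** For each $r\ge2$ there is $L_r\ge0$ with $2\langle x-y,f(x)-f(y)\rangle+(r-1)|g(x)-g(y)|^2\le L_r|x-y|^2$.
* **(H3)** There is $c_0>0$ such that, for each $r$, $\langle x,f(x)\rangle+r|g(x)|^2\le C_r-c_0|x|^2$.

Condition (H2) is the coupled monotonicity condition of Dai, Jin and Xu [6]. It allows superlinear growth and does not require contraction.

Let $\varphi_tx$ be the solution started at $x$. Let $J_t(x)$ be its Jacobian, that is, the solution of the variational equation with $J_0=I$. Let $\pi$ be the unique invariant law. The top Lyapunov exponent and the moment Lyapunov exponent [2] are
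$$\lambda=\lim_n\frac1n\int\mathbb E\log\|J_n(x)\|\,\pi(dx),\qquad \Lambda(p)=\limsup_n\frac1n\log\int\mathbb E\|J_n(x)\|^p\,\pi(dx).$$
Define
$$p_*=\sup\big(\{0\}\cup\{p>0:\Lambda(p)<0\}\big)\in[0,\infty].$$

The noise is *additive* if $g$ is a constant matrix $\sigma$; we then put $\gamma=1$. Otherwise it is *multiplicative*, and $\gamma=\frac12$. Two further conditions are needed only for multiplicative noise:

* **(P)** For all $x,y$ there is $z$ such that, for every $\delta>0$, $\mathbb P(|\varphi_nx-z|+|\varphi_ny-z|<\delta)>0$ for some $n\in\mathbb N$.
* **(NC)** At some point, the brackets $[g_i,g_j]=\nabla g_j\,g_i-\nabla g_i\,g_j$ span $\mathbb R^d$.

Condition (P) holds automatically if the noise is additive, if $d=1$, or if $p_*>1$ (Lemma 9).

Choose $l_0\ge0$ with $|f|\le Cw^{1+l_0}$, and fix $l>l_0$ and $\alpha\in[\gamma,1]$. The tamed Euler method of [6, 19], with step $h=1/N$ and $Y_0=x_0$, is
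$$Y_{t+h}=Y_t+\frac{f(Y_t)h+g(Y_t)(W_{t+h}-W_t)}{\chi(Y_t)},\qquad \chi(y)=1+h^\alpha|y|^{2l}. \tag{2}$$

An *$N$-method* is any measurable function $A$ of $(W_s)_{s\in\mathcal T}$, where $\mathcal T$ is a deterministic set with at most $N$ points in each interval $(j,j+1]$. Let
$$e_p(N,t)=\inf\{\|X_t-A\|_p: A\text{ is an }N\text{-method}\}.$$
The nodes and the function may depend on $t$ and on the equation.

### 1.2 Main theorems

**Theorem 1 (optimal order).** *Suppose that the noise is additive. Alternatively, suppose that it is multiplicative, that (NC) holds, that $\lambda\ne0$, and that (P) holds if $\lambda<0$. Below, $t$ is a positive integer, $N\ge N_0$, and the constants $N_0,c,C$ do not depend on $t$ or on the method.*

*(a) $p_*>0$ if and only if $\lambda<0$.*

*(b) If $0<p<p_*$, then for all $t$,*
$$cN^{-\gamma}\le e_p(N,t)\le\|X_t-Y_t\|_p\le CN^{-\gamma}.$$

*(c) If $p>0$, $p\ge p_*$ and $\eta>0$, then for all $t\ge C\log N$,*
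$$N^{-\gamma p_*/p-\eta}\le e_p(N,t)\le\|X_t-Y_t\|_p\le N^{-\gamma p_*/p+\eta}.$$
*The upper bound holds for all $t$.*

*(d) If $q>p_*$ and $\vartheta>0$, then for all $t\ge C\log N$ and every $N$-method $A$,*
$$\mathbb P\big(|X_t-A|>N^{-\vartheta}\big)\ge N^{-\gamma q}.$$

In particular,
$$\boxed{\ \sup_t e_p(N,t)=N^{-\gamma\min(1,\,p_*/p)+o(1)}\ }$$
Part (d) explains the loss of order: every method makes an almost macroscopic error with polynomially small probability.

To describe the error distribution, let $B$ be a Brownian motion independent of $W$. Put
$$\Gamma\,dB=\tfrac1{\sqrt{12}}\nabla f\,\sigma\,dB\quad\text{(additive noise)},\qquad \Gamma\,dB=\tfrac1{\sqrt2}\sum_{i,j}\nabla g_j\,g_i\,dB^{ij}\quad\text{(multiplicative noise)}.$$
Consider
$$dU=\nabla f(X)U\,dt+\sum_i\nabla g_i(X)U\,dW^i-\mathbf 1_{\{\alpha=\gamma\}}|X|^{2l}dX-\tfrac12\mathbf 1_{\{\gamma=1\}}\,d\big(f(X)\big)+\Gamma(X)\,dB. \tag{3}$$

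**Theorem 2 (long-time error distribution).** *Assume $\lambda<0$ and (P). Condition (NC) is not needed.*

*(a) The upper bounds of Theorem 1(b),(c) hold at all grid times.*

*(b) The process $(X,U)$ has a unique invariant law, say that of $(X_\infty,U_\infty)$. Whenever $h\to0$ and $t\to\infty$ with $t\in h\mathbb N$, with no relation between their speeds,*
$$\big(X_t,\ h^{-\gamma}(Y_t-X_t)\big)\Longrightarrow(X_\infty,U_\infty).$$
*All absolute moments of order $p<p_*$ converge.*

*(c) Suppose $\Gamma$ has rank $d$ at some point, which is automatic for additive noise. Then $\mathbb E|U_\infty|^p<\infty$ if and only if $p<p_*$. Moreover, $\sup_t\|X_t-Y_t\|_p=h^{\gamma\min(1,p_*/p)+o(1)}$ for every $p>0$.*

**Corollary 3.**

*(a) If $d=1$, then $p_*>1$. Hence (2) has order $\gamma$ in $L^1$, uniformly in time.*

*(b) Let the noise be additive and $f=-\nabla\Phi$. Order one is attainable uniformly in time in every $L^p$ if and only if $\Phi$ is convex. Otherwise the optimal order tends to $0$ as $p\to\infty$.*

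*(c) For the double well $dX=(X-X^3)\,dt+\sigma\,dW$ with $0<\sigma^2<2/3$,*
$$1<p_*\le1+\frac{15\sigma^4}{16-24\sigma^2}.$$

For example, take $\sigma=\frac12$ in (c). The mean-square order of (2) is $1$ on every bounded interval. Uniformly in time, the best order of any $N$-method lies in $(0.5,\,0.55)$.

### 1.3 Previous results and what is new

**Bounded intervals.** Strong rates for tamed schemes are due to Hutzenthaler, Jentzen and Kloeden [11] and Sabanis [19]. Lower bounds go back to Clark and Cameron [5]. For Euler error distributions see Jacod and Protter [12]. Dai, Jin and Xu [6] found the fixed-time error law of tamed schemes. They discuss long times through the heuristic $\mathbb E|Y_T-X_T|^2\approx h^{2\gamma}\mathbb E|U_T|^2$, with bounds that grow exponentially in $T$. Theorem 2 justifies this heuristic for large times when $p_*>2$. Part (c) shows that even the power of $h$ changes when $p_*<2$.

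**Unbounded intervals.** The uniform strong bounds in [7, 21, 22] assume strict contractivity, that is, (H2) with a negative constant. Without it there are uniform weak error bounds [1], and bounds for a coupling modified by a change of measure [8].

The closest work we know is by Monmarché [16]. He gives conditions for synchronous $L^p$ contraction with $p>1$ without global dissipativity, negative results, and a Feynman–Kac characterization in dimension one. Where such a contraction is available, the upper bound in Theorem 1(b) follows by a standard telescoping argument. Related moment conditions for tangent vectors appear in [3].

**What is new.** To our knowledge, the following are new:

* the exact optimal order for every $p$, with a matching long-time lower bound for all $N$-methods;
* the necessary and sufficient condition $\lambda<0$ for a positive order;
* the joint limit in Theorem 2 and its exact moment threshold.

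We do not treat adaptively chosen nodes, or $\lambda=0$ for multiplicative noise.

**Borrowed ideas.** Eigenfunctions of the derivative flow were used to study two-point motions by Baxendale and Stroock [4]. Lemma 4 is the weak Harris argument of [10]. Lemma 7 is close to control arguments in [9]. Resampling Brownian bridges is the coupling-of-noise method of [17]. Power tails for random affine recursions go back to Kesten [13], and saturating moment exponents are known for scalar multiplicative models in physics [18].

## 2. Preliminaries

We write $Z=O(a)$ if, for every $r$, $\|Z\|_r\le C_ra$ once the step size is small enough, where the threshold may depend on $r$. The flow from time $s$ to time $t$ and its Jacobian are denoted $\varphi_{s,t}$ and $J_{s,t}$.

We use the following standard consequences of (H1) and (H3); see [14, 20].

* For $t>0$, the kernel $P_t(x,\cdot)$ is continuous in $x$ in total variation. Its density is bounded below on compact subsets of $\mathbb R^d\times\mathbb R^d$.
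* The invariant law $\pi$ has all moments, and $P_t(x,\cdot)\to\pi$ in total variation, locally uniformly in $x$.

Itô's formula and Gronwall's lemma give, for $r\ge2$,
$$\mathbb E\,w(\varphi_tx)^r\le e^{-c_0rt/2}w(x)^r+C_r, \tag{4}$$
$$\|\varphi_tx-\varphi_ty\|_r\le e^{L_rt/2}|x-y|,\qquad \|J_t(x)v\|_r\le e^{L_rt/2}|v|, \tag{5}$$
$$\|\varphi_ty-\varphi_tx-J_t(x)(y-x)\|_r\le C_{r,t}\,|x-y|^2\,(w(x)+w(y))^\kappa. \tag{6}$$
Here $\kappa$ is a growth exponent for $D^2f$ and $D^2g$. For (6), note that the difference solves the variational equation with forcing bounded by $C|\varphi_ty-\varphi_tx|^2(w(\varphi_tx)+w(\varphi_ty))^\kappa$, and use the infinitesimal form of (H2).

Liouville's formula for $\det J_t$ gives $\lambda>-\infty$. So $\Lambda$ is finite and convex, with $\Lambda(0)=0$ and $\Lambda(p)\ge p\lambda$. It is negative on $(0,p_*)$ and nonnegative beyond. If $p_*<\infty$, then $\Lambda(p_*)=0$.

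By (H3) and Brouwer's theorem, $f$ is onto. By Sard's theorem, $\nabla f$ is therefore invertible somewhere. Thus for additive noise, $\nabla f\,\sigma$ has rank $d$ somewhere.

**Lemma 4.** *Let $Q$ be a Markov kernel, and let $a,V\ge0$ satisfy $Qa\le a$ and $QV\le V/2+K$. Suppose $Qa\le(1-\eta)a$ on $\{V\le4K\}$, where $\eta,K>0$. For each $\theta\in(0,1)$ there are $\beta>0$ and $\varrho<1$ such that $H=a^\theta(1+\beta V)^{1-\theta}$ satisfies $QH\le\varrho H$.*

*Proof.* By Hölder's inequality, $QH\le(Qa)^\theta(1+\beta QV)^{1-\theta}$. On $\{V\le4K\}$ this is at most $(1-\eta)^\theta(1+\beta K)^{1-\theta}H$, and the factor is below $1$ for small $\beta$. Elsewhere $QV\le3V/4$, which gives the factor $\big(\frac{1+3\beta K}{1+4\beta K}\big)^{1-\theta}<1$. ∎

## 3. The moment Lyapunov exponent

Fix $q>0$. By (4), (5) and Cauchy–Schwarz, every sufficiently large $k$ satisfies
$$\mathbb E\big[|J_1(x)v|^qw(\varphi_1x)^k\big]\le|v|^q\big(\tfrac14w(x)^k+C\big). \tag{7}$$
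Fix such a $k$ and define
$$F_0(x,v)=|v|^qw(x)^k,\qquad \|F\|=\sup|F|/F_0,\qquad \mathcal P_tF(x,v)=\mathbb E\,F(\varphi_tx,J_t(x)v).$$
The sequence $M(n)=\|\mathcal P_nF_0\|$ is submultiplicative. So $\rho=\lim_n n^{-1}\log M(n)$ exists, and clearly $\rho\ge\Lambda(q)$.

Let $\mathcal C$ be the cone of measurable $F\ge0$ such that $\|F\|<\infty$, $F(x,sv)=|s|^qF(x,v)$, and $F(x,\cdot)^{1/(q\vee1)}$ is subadditive. It is closed under norm-bounded pointwise limits. By Minkowski's inequality it is also closed under sums and under $\mathcal P_t$. For $F\in\mathcal C$ and $\eta>0$,
$$F(x,u+v)\le e^\eta F(x,u)+C_\eta\|F\|\,w(x)^k|v|^q. \tag{8}$$

The next lemma needs no irreducibility of the derivative flow.

**Lemma 5.** *(i) If $\Lambda(q)<0$, then $\rho<0$.*

*(ii) If $\Lambda(q)\ge0$, then $\rho=\Lambda(q)$, and there is a continuous $\psi=\psi_q\in\mathcal C$ with $\|\psi\|=1$ and $\mathcal P_1\psi=e^{\Lambda(q)}\psi$. The subspaces $\mathcal N_x=\{v:\psi(x,v)=0\}$ have constant dimension less than $d$ and depend continuously on $x$.*

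*(iii) In case (ii), let $(\xi,v)$ be independent of $W$, have all moments, and satisfy $\mathbb E\psi(\xi,v)>0$. Then $e^{-n\Lambda(q)}\mathbb E|J_n(\xi)v|^q$ does not tend to $0$.*

*Proof.* We assume $\rho\ge0$, prove (ii) and (iii) with $\rho$ in place of $\Lambda(q)$, and show that $\rho\le\Lambda(q)$. All three claims follow.

*Step 1: equicontinuity.* We claim that $\{\mathcal P_1F:F\in\mathcal C,\ \|F\|\le1\}$ is locally equicontinuous. For $0<\delta<1$ put $H=\mathcal P_{1-\delta}F$, so that $H\in\mathcal C$ and $\|H\|\le C$. As $\delta\to0$, $J_\delta(x)\to I$ in every $L^r$, locally uniformly in $x$. By (8), the difference between
$$\mathcal P_1F(x,v)=\mathbb E\,H(\varphi_\delta x,J_\delta(x)v)\quad\text{and}\quad\mathbb E\,H(\varphi_\delta x,v)$$
tends to zero, uniformly in $F$ and locally uniformly in $(x,v)$. For fixed $\delta$, the functions on the right are equicontinuous. This follows from (8), (4) and the continuity of $P_\delta(x,\cdot)$ in total variation.

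*Step 2: the eigenfunction.* For $\beta>\rho$ put $G_\beta=\sum_{n\ge0}e^{-\beta n}\mathcal P_nF_0$. Then $\|G_\beta\|\to\infty$ as $\beta\downarrow\rho$. Otherwise $F_0\le G_\rho\le CF_0$, and
$$e^{-\rho}\mathcal P_1G_\rho=G_\rho-F_0\le(1-1/C)G_\rho,$$
which contradicts the definition of $\rho$.

The functions $\psi_\beta=G_\beta/\|G_\beta\|$ satisfy
$$\psi_\beta=F_0/\|G_\beta\|+e^{-\beta}\mathcal P_1\psi_\beta.$$
By Step 1, a subsequence converges locally uniformly to a continuous $\psi\in\mathcal C$. Dominated convergence gives $\mathcal P_1\psi=e^\rho\psi$. By (7) and $\beta\ge0$, we have $\psi_\beta\le\frac34F_0$ for $x$ outside a fixed ball, once $\beta$ is close to $\rho$. Since $\|\psi_\beta\|=1$, it follows that $\|\psi\|=1$.

*Step 3: the null spaces.* Each $\mathcal N_x$ is a subspace, and $J_1(x)\mathcal N_x\subset\mathcal N_{\varphi_1x}$ almost surely. As $J_1(x)$ is invertible, $\dim\mathcal N_x\le\dim\mathcal N_{\varphi_1x}$ almost surely. Since $\psi$ is continuous, the set where the dimension is minimal is open. The point $\varphi_1x$ lies in this set with positive probability, so the dimension is constant. It is less than $d$ because $\psi\ne0$. A family of subspaces with closed graph and constant dimension is continuous.

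*Step 4: removing the weight.* Put $u_n=\mathbb E|J_n(\xi)v|^q$ and $m_n=\mathbb E\,\mathcal P_nF_0(\xi,v)$. Then $m_n\ge e^{\rho n}\mathbb E\psi(\xi,v)$, while (7) gives $m_{n+1}\le m_n/4+Cu_n$. So $e^{-\rho n}u_n\to0$ is impossible. Taking $\xi\sim\pi$ and a suitable constant $v$ gives $\rho\le\Lambda(q)$. ∎

**Lemma 6.** *$p_*>0$ if and only if $\lambda<0$.*

*Proof.* If $p_*>0$, then $\lambda<0$ because $\Lambda(p)\ge p\lambda$. Conversely, let $\lambda<0$ and fix $\varrho\in(e^\lambda,1)$.

By (5), $\mathbb E\|J_T(x)\|^{2/T}\le b^2$ for some $b$, all $x$ and all $T\in\mathbb N$. By Kingman's theorem, $\|J_T(\xi)\|^{1/T}\to e^\lambda$ almost surely when $\xi\sim\pi$. Let $K$ be compact. Split $J_T(x)$ at a fixed time $s$ at which $P_s(x,\cdot)$ is close to $\pi$ in total variation for all $x\in K$. Together with the second moment bound, this gives
$$\sup_{x\in K}\mathbb E\|J_T(x)\|^{1/T}\le\varrho\quad\text{for all large }T.$$

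Let $\Psi=1+\beta w^2$. With $C_2$ from (4), choose $\beta$ so that $\varrho(1+\beta C_2)<1$. Then $P_T\Psi\le(1+\beta C_2)\Psi$ everywhere. If $K$ is a large ball, then $bP_T\Psi\le\Psi/2$ outside $K$ for all large $T$. Cauchy–Schwarz now gives $T$ and $\varrho'<1$ such that
$$\mathbb E\big[\|J_T(x)\|^{1/(2T)}\Psi(\varphi_Tx)^{1/2}\big]\le\varrho'\,\Psi(x)^{1/2}\quad\text{for all }x.$$
Iterating yields $\Lambda(1/(2T))<0$. ∎

**Lemma 7.** *Let the noise be additive, and let $u_t$ be either $\varphi_t(x+u)-\varphi_tx$ or $J_t(x)u$. For every $\delta>0$ there is $n$ with $\mathbb P(|\varphi_nx|+|u_n|<\delta)>0$.*

*Proof.* We have $\dot u_t=b(\varphi_tx,u_t)$, where $b(z,u)$ is $f(z+u)-f(z)$ or $\nabla f(z)u$. For each $u\ne0$, some $z$ satisfies $\langle u,b(z,u)\rangle<0$. Otherwise $j\mapsto\langle u,f(ju)\rangle$ would be nondecreasing on $\mathbb Z$. But by (H3) it is positive near $-\infty$ and negative near $+\infty$.

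On a compact annulus of vectors $u$, finitely many points $z$ suffice, with a uniform margin. Hence a piecewise constant control $z(\cdot)$ steers the solution of $\dot u=b(z,u)$ arbitrarily close to $0$. Then hold $z=0$ until the next integer time. This multiplies $|u|$ by at most $e^{L_2/2}$.

Approximate this control boundedly in $L^1$ by continuous paths from $x$ to $0$. By Girsanov's theorem, $(\varphi_tx)_{t\le n}$ lies in any uniform neighbourhood of such a path with positive probability. ∎

**Lemma 8.** *If $\lambda\neq0$, or if the noise is additive, then $\Lambda(q)>0$ for all $q>p_*$.*

*Proof.* If $\lambda>0$, use $\Lambda(q)\ge q\lambda$. If $\lambda<0$, use Lemma 6 and convexity. It remains to treat additive noise with $p_*=0$. If the claim fails, convexity gives $q>0$ with $\Lambda(q)=\Lambda(2q)=0$.

Let $\psi=\psi_q$ and $\psi(x,v)>0$. Then $\zeta_n=\psi(\varphi_nx,J_n(x)v)$ is a martingale. Lemma 5 for the exponent $2q$, with a weight exponent at least $2k$, gives $\mathbb E\zeta_n^2\le e^{o(n)}$.

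By Lemma 7, the martingale is not constant. So the ratio $\mathcal P_n\psi^{1/2}/\psi^{1/2}$ at $(x,v)$ is less than $1$ for some $n$. This ratio is continuous and nonincreasing in $n$. It is unchanged by scaling $v$ or by adding to $v$ an element of $\mathcal N_x$. For each $R$, the set
$$\{(x,v):|x|\le R,\ v\perp\mathcal N_x,\ |v|=1\}$$
is compact. Hence there is $\eta>0$ with $\mathcal P_T\psi^{1/2}\le(1-\eta)\psi^{1/2}$ for $|x|\le R$ and all large $T$.

Apply Lemma 4 with $Q=\mathcal P_T$, $a=\psi^{1/2}$, $V=w^2$ and $\theta=\frac12$. It shows that $\mathbb E\zeta_{nT}^{1/4}$ decays exponentially. By Hölder's inequality,
$$0<\psi(x,v)=\mathbb E\zeta_{nT}\le(\mathbb E\zeta_{nT}^{1/4})^{4/7}(\mathbb E\zeta_{nT}^2)^{3/7}\to0,$$
a contradiction. ∎

## 4. Contraction below $p_*$

**Lemma 9.** *If $d=1$, then $p_*>1$. Condition (P) holds if $p_*>1$ or if the noise is additive.*

*Proof.* Let $d=1$, and let $\xi$ be uniform on $[0,1]$. Then $J_n>0$, and by (6) and ergodicity,
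$$\mathbb EJ_n(\xi)=\mathbb E\varphi_n(1)-\mathbb E\varphi_n(0)\to0.$$
Lemma 5(iii) therefore excludes $\Lambda(1)\ge0$. By continuity of $\Lambda$, $p_*>1$.

If $p_*>1$, then (6) and Lemma 5(i) give
$$\mathbb E|\varphi_n(x+u)-\varphi_nx|\le\int_0^1\mathbb E|J_n(x+su)u|\,ds\to0.$$
Since $\pi$ has full support, (P) follows. The additive case is Lemma 7. ∎

**Proposition 10.** *Assume (P), and let $0<p<p_*$. There are $C,c,k'>0$ such that for all $x,y$ and $t\ge0$,*
$$\mathbb E|\varphi_tx-\varphi_ty|^p\le Ce^{-ct}|x-y|^p(w(x)+w(y))^{k'}.$$

*Proof.* Fix $q\in(p,p_*)$ and $k\ge\max(q,\kappa q)$ satisfying (7). Let $Q$ be the kernel of $(x,y)\mapsto(\varphi_Tx,\varphi_Ty)$, and put
$$b(x,y)=|x-y|^q\big(w(x)^k+w(y)^k\big).$$
Use $w(\varphi_Ty)\le w(\varphi_Tx)+|\varphi_Ty-\varphi_Tx|$, and then (4)–(6). This gives
$$Qb\le CM(T)\,b+C_T\,b^2+C_T|x-y|^{q+k},$$
with $C$ independent of $T$. If $b\le1$, then $|x-y|^{q+k}\le b^2$. By Lemma 5(i), we can choose $T$ and then $\delta>0$ such that $Qb\le b/2$ on $\{b\le\delta\}$.

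Put $a=\min(1,b/\delta)$. Then $Qa\le a$ everywhere, so $Q^na$ is nonincreasing in $n$. On $\{a<1\}$ we have $Q^na\le a/2$ for all $n\ge1$.

The functions $\mathbb E\,a(\varphi_jx,\varphi_jy)$ are continuous and vanish on the diagonal. So (P) implies that, at each $(x,y)$, $Q^na<1$ for some $n$. By compactness, on any bounded set we have $Q^na\le(1-\eta)a$ for some $\eta>0$ and all large $n$.

Take $\theta=p/q$ and $V=w(x)^r+w(y)^r$, where $r\ge2$ and $r(1-\theta)\ge p$. By (4), Lemma 4 applies to $Q^n$ for large $n$. Its function $H$ satisfies
$$c|x-y|^p\le H(x,y)\le C|x-y|^p(w(x)+w(y))^{k+r}.$$
This proves the claim at multiples of $nT$. Estimate (5) covers the remaining times. ∎

## 5. The scheme and the upper bounds

Put $\varepsilon=h^\gamma$, $\underline s=h\lfloor s/h\rfloor$, $\bar s=\underline s+h$, $g_0=f$ and $W^0_t=t$. Interpolate (2) by $dY_s=\sum_{i=0}^m(g_i/\chi)(Y_{\underline s})\,dW^i_s$.

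The tamed drift can vanish at infinity, so a geometric drift condition may fail. We use a time-dependent Lyapunov function instead.

**Lemma 11.** *If $Y_0=O(1)$, then $Y_t=O(1)$ uniformly in $t\ge0$.*

*Proof.* Consider one step $y\mapsto y+\Delta$, and write $w=w(y)$ and $\tau=h/\chi(y)$. By (H3), $|g|^2\le Cw^{2+l_0}$. Since $\chi\ge c(1+hw^{2l})$, we have $\tau w^{2l_0}\le Ch^{1-l_0/l}$. Therefore, for every $j$,
$$\tau|f|^2\le Ch^{1-l_0/l}w^2,\qquad \|\Delta\|_j^2\le C_j(\tau^2|f|^2+\tau|g|^2)\le C_j'w^2.$$

Fix $r\ge2$. For $s\ge0$ put $V_s=w^{r+4l}(w^{2l}+s)^{-2}$. Uniformly in $s$:

* $\nabla V_s=aV_s\,y/w^2$, with $a=a(s,y)\in[r,r+4l]$;
* $|D^2V_s|\le C(1+|\Delta|/w)^{r+4l}\,V_s(y)/w^2$ on the segment from $y$ to $y+\Delta$.

Taylor's formula and (H3) give, for small $h$,
$$\mathbb EV_s(y+\Delta)-V_s(y)\le\frac{a\tau V_s}{w^2}\big(\langle y,f\rangle+C|g|^2+C\tau|f|^2\big)\le a\tau V_s\Big(\frac C{w^2}-\frac{c_0}2\Big).$$

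Now $\tau\ge h/(2w^{2l})$ and $V_{s+bh}\ge(1-2bh\,w^{-2l})V_s$. Take $b=c_0/8$. Outside a fixed ball we obtain $\mathbb EV_s(y+\Delta)\le V_{s+bh}(y)$. Inside that ball, $V_s\le C(1+s)^{-2}$. So for all $y$,
$$\mathbb EV_s(y+\Delta)\le V_{s+bh}(y)+Ch(1+s)^{-2}.$$
Iterate, starting from $V_0=w^r$:
$$\mathbb Ew(Y_{nh})^r\le\mathbb EV_{nbh}(Y_0)+C\sum_{j\ge0}h(1+jbh)^{-2}\le\mathbb Ew(Y_0)^r+C.$$
The bound on $\|\Delta\|_j$ also holds for partial steps, which covers all $t$. ∎

We next need a finite-time expansion. It is a version of the results in [6, 12] that allows varying initial laws. Let $X$ and $Y$ start from the same $\xi_h=O(1)$, independent of $W$. Then $D=Y-X$ satisfies
$$D_t=\sum_{i=0}^m\int_0^tA_iD\,dW^i+\varepsilon S_t,\qquad A_i=\int_0^1\nabla g_i(X+\theta D)\,d\theta, \tag{9}$$
where
$$S_t=-h^{\alpha-\gamma}\int_0^t|Y_{\underline s}|^{2l}dY_s-S^\circ_t,\qquad S_t^\circ=\frac1\varepsilon\sum_{i=0}^m\int_0^t\big(g_i(Y_s)-g_i(Y_{\underline s})\big)dW^i_s. \tag{10}$$
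Integration by parts on each cell gives
$$\int_0^t\big(f(Y_s)-f(Y_{\underline s})\big)ds=\int_0^t(\bar s\wedge t-s)\,d\big(f(Y_s)\big). \tag{11}$$
Also $Y_s-Y_{\underline s}=g(Y_{\underline s})(W_s-W_{\underline s})+O(h)$. By Taylor's formula and the Burkholder–Davis–Gundy inequality, we obtain the following in the supremum norm on $[0,T]$.

For multiplicative noise,
$$S^\circ_t=\sum_{i,j\ge1}\int_0^t(\nabla g_j\,g_i)(Y_{\underline s})\,dI^{ij}_s+O(h^{1/3}),\qquad I^{ij}_t=h^{-1/2}\int_0^t(W^i_s-W^i_{\underline s})\,dW^j_s. \tag{12}$$
For additive noise,
$$S^\circ_t=\int_0^tk_h(s)\,d\big(f(Y_s)\big)+O(h^{1/3}),\qquad k_h(s)=(\bar s-s)/h. \tag{13}$$
The remainder in (13) is bounded by $\sup_{t\le T}|f(Y_t)-f(Y_{\underline t})|$. This is a maximum of about $T/h$ variables, each of size $O(h^{1/2})$.

**Lemma 12.** *Fix $T$.*

*(i) $D_t=O(\varepsilon)$ uniformly for $t\le T$.*

*(ii) $D_t=\varepsilon S_t+O(\varepsilon t)$ uniformly for $t\le1$.*

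*(iii) If $\xi_h\Rightarrow\xi$, then $(X_T,D_T/\varepsilon)$ converges in law to $(X_T,U_T)$ started from $(\xi,0)$.*

*Proof.* (i) For multiplicative noise, all integrands of $S$ are $O(1)$. Apply Itô's formula to $|D|^r$, followed by (H2), Young's inequality and Gronwall's lemma.

For additive noise, $S_t=O(1)$ by (11). The process $G=D-\varepsilon S$ solves $\dot G=A_0G+\varepsilon A_0S$, and $2\langle v,A_0v\rangle\le L_2|v|^2$. So $G=O(\varepsilon)$.

(ii) In both cases $S_t=O(\sqrt t)$. Inserting (i) into (9) gives $D_t=O(\varepsilon\sqrt t)$. Inserting this into (9) again gives (ii).

(iii) We use the following stability theorem [15, Theorems 2.2 and 5.4]; see also [12, §2]. Suppose continuous semimartingales converge in law, and their brackets and the total variations of their drifts are bounded in $L^1$. Then stochastic integrals of jointly convergent adapted integrands converge jointly. So do solutions of linear equations driven by these semimartingales.

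For multiplicative noise, $\langle I^{ij},W^k\rangle_t\to0$ and $\langle I^{ij},I^{i'j'}\rangle_t\to\frac t2\delta_{ii'}\delta_{jj'}$. The martingale central limit theorem gives $(W,I)\Rightarrow(W,B/\sqrt2)$. Apply the stability theorem to (10), (12) and then (9).

For additive noise, $k_h\to\frac12$ and $(k_h-\frac12)^2\to\frac1{12}$ weakly in $L^2[0,T]$. Hence $(W,\int(k_h-\frac12)\,dW)\Rightarrow(W,B/\sqrt{12})$. By (13), jointly with $X$,
$$S^\circ\Rightarrow\tfrac12\big(f(X)-f(X_0)\big)+\int\Gamma(X)\,dB.$$
In this case the solution of (9) is a continuous function of the paths $(A_0,S)$.

In both cases the limit is (3), after replacing $B$ by $-B$. ∎

**Proof of the upper bounds.** Assume (P) and $0<p<p_*$. Given a grid time $t$, choose $0=t_0<\dots<t_n=t$ with all gaps equal to $1$, except that the first may be shorter. Then
$$Y_t-X_t=\sum_{j=1}^n\Big[\varphi_{t_j,t}Y_{t_j}-\varphi_{t_j,t}\big(\varphi_{t_{j-1},t_j}Y_{t_{j-1}}\big)\Big].$$
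Condition at time $t_j$, and apply Proposition 10 and Lemmas 11 and 12(i). The $j$-th term has $p$-th moment at most $Ce^{-c(t-t_j)}\varepsilon^p$. Sum by Minkowski's inequality, or by subadditivity if $p<1$. For every integer $0\le T\le t$ this gives
$$\|\varphi_{t-T,t}Y_{t-T}-X_t\|_p\le Ce^{-cT}\varepsilon. \tag{14}$$
The case $T=0$ is the upper bound in Theorem 1(b).

For $p\ge p_*>0$, interpolate between (14) at an exponent close to $p_*$ and the uniform bound on an arbitrarily high moment. This gives $\mathbb E|Y_t-X_t|^p\le C_\eta\varepsilon^{p_*-\eta}$ for every $\eta>0$. If $p_*=0$, the upper bound in Theorem 1(c) follows from Lemma 11 alone. This also proves Theorem 2(a). ∎

## 6. Amplification above $p_*$

The next proposition passes from growth of a moment of the linearized flow to large errors of the nonlinear flow.

**Proposition 13.** *Let $\Lambda=\Lambda(q)>0$ and $\psi=\psi_q$. Along a sequence $\varepsilon\to0$, let $X$ be a solution of the SDE, with a possibly random initial value, and let $(Z_n)_{n\ge0}$ be an adapted sequence. Put $D_n=Z_n-X_n$. Suppose that, uniformly in $n$,*
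$$X_n,Z_n=O(1),\qquad D_0=O(\varepsilon),\qquad Z_{n+1}-\varphi_{n,n+1}Z_n=O(\varepsilon),$$
*and that*
$$\sup_n\ \liminf_{\varepsilon\to0}\ \mathbb E\,\psi(X_n,D_n/\varepsilon)=\infty. \tag{15}$$
*Let $\vartheta>0$ and $q'>q$. For all small $\varepsilon$ there is $n\le n_\varepsilon:=\lceil\frac{2q}\Lambda\log\frac1\varepsilon\rceil$ with*
$$\mathbb P(|D_n|>\varepsilon^\vartheta)\ge\varepsilon^{q'}.$$

*Proof.* Suppose the conclusion fails along a subsequence. Put
$$\omega=\varepsilon^{\vartheta q/2},\qquad m_n=\mathbb EF_0(X_n,D_n),\qquad a_n=\mathbb E\psi(X_n,D_n).$$
Then $a_n\le m_n\le C$ for all $n$.

*Step 1: the nonlinearity is negligible.* Let $0\le\Theta=O(1)$ and $n\le n_\varepsilon$. The event $\{|D_n|>\varepsilon^\vartheta\}\cup\{\Theta>1/\omega\}$ has probability at most $C\varepsilon^{q'}$. Off this event, $|D_n|^q\Theta\le\omega$. By Hölder's inequality,
$$\mathbb E\big[|D_n|^{2q}\Theta\big]\le\omega m_n+C\varepsilon^q.$$
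Fix $T\in\mathbb N$. By (5), $Z_{n+T}-\varphi_{n,n+T}Z_n=O(\varepsilon)$. Together with (4) and (6), this gives
$$D_{n+T}=J_{n,n+T}(X_n)D_n+R,\qquad \mathbb EF_0(X_{n+T},R)\le C_T(\omega m_n+\varepsilon^q). \tag{16}$$

*Step 2: an upper bound.* Fix $0<\eta<\Lambda\min(\frac14,\frac\vartheta8)$. By Lemma 5(ii), choose $T$ with $2^qM(T)+1\le e^{(\Lambda+\eta)T}$. For small $\varepsilon$, (16) gives
$$m_{n+T}\le e^{(\Lambda+\eta)T}m_n+C\varepsilon^q.$$
Also $m_j\le C\varepsilon^q$ for $j<T$. Hence
$$m_n\le C\varepsilon^qe^{(\Lambda+\eta)n}\qquad(n\le n_\varepsilon). \tag{17}$$

*Step 3: a lower bound.* Use (16) with $T=1$, the eigenfunction equation and (8):
$$e^\Lambda a_n=\mathbb E\psi(X_{n+1},D_{n+1}-R)\le e^\eta a_{n+1}+C(\omega m_n+\varepsilon^q).$$
Put $\ell=\Lambda-\eta$. Multiply by $e^{-\ell n-\Lambda}\varepsilon^{-q}$, use (17), and sum over $n_0\le n<n_\varepsilon$:
$$e^{-\ell n_\varepsilon}\frac{a_{n_\varepsilon}}{\varepsilon^q}\ge e^{-\ell n_0}\Big(\frac{a_{n_0}}{\varepsilon^q}-C_1\Big)-C\omega e^{2\eta n_\varepsilon}.$$
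The constant $C_1$ does not depend on $n_0$. The last term tends to $0$ by the choice of $\eta$. By (15), we can fix $n_0$ so that the bracket exceeds $1$ for small $\varepsilon$. Then
$$a_{n_\varepsilon}\ge c\,\varepsilon^qe^{\ell n_\varepsilon}\ge c\,\varepsilon^{-q/2}\to\infty,$$
which contradicts $a_n\le C$. ∎

## 7. Proof of Theorem 1

Part (a) is Lemma 6, and the upper bounds were proved in Section 5. It remains to prove the lower bounds.

Let $\Sigma(x)$ be $\nabla f(x)\sigma$ for additive noise. For multiplicative noise, let it be the matrix with columns $[g_i,g_j](x)$, $i<j$. Let $\nu$ be the uniform law on a ball where $\Sigma$ has rank $d$.

Consider the following *resampling experiment*. Let $\delta=1/j$ for an integer $j\ge2$. Divide $[0,\delta]$ into $2n$ cells of length $h=\delta/(2n)$, and select any $n$ of them. Obtain a Brownian motion $\widetilde W$ from $W$ by replacing the Brownian bridges in the selected cells with independent copies. Let $X$ and $\widetilde X$ be the corresponding solutions, started from the same independent $\xi\sim\nu$. Put $\varepsilon=h^\gamma$ and $\Xi=(\widetilde X_\delta-X_\delta)/\varepsilon$.

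**Lemma 14.** *We have $\Xi=O(1)$. Let $\psi\in\mathcal C$ be continuous, with $\psi(x,\cdot)\not\equiv0$ for every $x$. For small fixed $\delta$,*
$$\liminf_{n\to\infty}\mathbb E\psi(X_\delta,\Xi)>0,$$
*uniformly in the selected cells.*

*Proof.* At grid times, the scheme with step $h$ is the same for $W$ and $\widetilde W$. So is the first term of $S_\delta$ in (10). Lemma 12 therefore gives $\Xi=O(1)$ and
$$\Xi=\widetilde S^\circ_\delta-S^\circ_\delta+O(\delta).$$
Since $Y_s-\xi=O(\sqrt\delta)$ for $s\le\delta$, we may freeze the coefficients in (12) and (13) at $\xi$ at a cost $O(\delta)$. The drift part of (13) is also $O(\delta)$. Unselected cells then contribute nothing.

For additive noise, a selected cell contributes $\Sigma(\xi)h^{-1}\int(\widetilde W_s-W_s)\,ds$. This equals $\sqrt h\,\Sigma(\xi)$ times an $N(0,I/6)$ vector.

For multiplicative noise, the increments of $I^{ij}+I^{ji}$ over a cell depend only on the Brownian increments, so they cancel. A selected cell contributes $\sqrt h\,\Sigma(\xi)$ times the vector of normalized differences of Lévy areas. This vector is centred and nonzero, and its law does not depend on $h$. By the sign and permutation symmetries of the coordinates, its covariance is a positive multiple of the identity.

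In both cases,
$$\delta^{-1/2}\Xi=\Sigma(\xi)G_n+O(\delta^{1/2}+\delta^{-1/2}h^{1/3}),\qquad X_\delta=\xi+O(\delta^{1/2}).$$
Here $G_n=O(1)$ is a normalized sum of $n$ i.i.d. vectors, independent of $\xi$. It converges in law to a nondegenerate Gaussian vector $G$. Let $n\to\infty$ and then $\delta\to0$. Both the upper and lower limits of $\delta^{-q/2}\mathbb E\psi(X_\delta,\Xi)$ tend to $\mathbb E\psi(\xi,\Sigma(\xi)G)$, which is positive. ∎

By (4) and the lower bound on the transition density, the solution of (1) satisfies
$$\mathrm{Law}(X_s)\ge c_1\nu\qquad\text{for all }s\ge\tfrac12. \tag{18}$$

**Proof of (d) and of the lower bound in (c).** Let $q'>q>p_*$. By Lemma 8, $\Lambda(q)>0$. Choose $\delta$ by Lemma 14 for $\psi=\psi_q$, and put
$$K_N=\Big\lceil\frac{3q}{\Lambda(q)}\log N\Big\rceil.$$
For each $N$, take an arbitrary integer $t\ge K_N$ and an arbitrary $N$-method $A$. Since these choices are arbitrary, the resulting bound is uniform in them.

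Consider the $K_N$ windows $[t-j-\delta,\ t-j]$, $0\le j<K_N$. Together they contain at most $n=NK_N$ nodes. Divide each window into $2n$ cells. There are then $n$ cell positions whose interiors contain no node in any of the windows.

Run the resampling experiment with these positions. Its parameter is $\varepsilon=N^{-\gamma+o(1)}$. Put $D_j=\widetilde X_{\delta+j}-X_{\delta+j}$. After time $\delta$, both solutions are driven by the same noise. By (6) and the eigenfunction equation, for each fixed $j$,
$$\mathbb E\psi(X_{\delta+j},D_j/\varepsilon)=e^{\Lambda(q)j}\,\mathbb E\psi(X_\delta,\Xi)+o(1).$$
So (15) holds by Lemma 14. For large $N$, Proposition 13 gives $j\le n_\varepsilon<K_N$ with $\mathbb P(|D_j|>\varepsilon^\vartheta)\ge\varepsilon^{q'}$.

Return to the solution started at $x_0$. Resample the selected cells in the single window $[t-j-\delta,\ t-j]$, and call the new solution $\widetilde X$. By (18) and the Markov property,
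$$\mathbb P(|\widetilde X_t-X_t|>\varepsilon^\vartheta)\ge c_1\varepsilon^{q'}.$$
The resampling does not change $A$, and $(A,X_t)$ has the same law as $(A,\widetilde X_t)$. Therefore
$$\mathbb P\big(|X_t-A|>\tfrac12\varepsilon^\vartheta\big)\ge\tfrac12c_1\varepsilon^{q'}.$$
Since $q'>p_*$ and $\vartheta>0$ are arbitrary, (d) follows. In turn, (d) gives $e_p(N,t)\ge N^{-\vartheta-\gamma q/p}$, which is the lower bound in (c).

**Proof of the lower bound in (b).** Use only the window $[t-\delta,t]$, with $n=N$. Lemma 14 with $\psi(x,v)=|v|^p$, together with (18), gives $\mathbb E|\widetilde X_t-X_t|^p\ge cN^{-\gamma p}$. The left side is at most $2^{p+1}\mathbb E|X_t-A|^p$. ∎

## 8. Proof of Theorem 2

Part (a) was proved in Section 5.

**(b)** For $T\in\mathbb N$, let $\mu_T$ be the law of $(X_T,U_T)$ when $X_0\sim\pi$ and $U_0=0$. Let $h\to0$ and $t\to\infty$. By part (a), $Y_{t-T}\Rightarrow\pi$. Lemmas 11 and 12(iii) then give
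$$\Big(\varphi_{t-T,t}Y_{t-T},\ \frac{Y_t-\varphi_{t-T,t}Y_{t-T}}\varepsilon\Big)\Rightarrow\mu_T.$$
By (14), in the bounded Lipschitz metric,
$$\limsup\ d_{BL}\Big(\mathrm{Law}\big(X_t,(Y_t-X_t)/\varepsilon\big),\ \mu_T\Big)\le Ce^{-cT}.$$
So $(\mu_T)$ is a Cauchy sequence, and the laws of $(X_t,(Y_t-X_t)/\varepsilon)$ converge to its limit $\mu$. Moments of order below $p_*$ converge by uniform integrability.

By the Feller property, $\mu$ is invariant for the time-one kernel of $(X,U)$. Any invariant law of this kernel has first marginal $\pi$. Moreover, $U_n$ depends on $U_0$ only through $J_nU_0$, which tends to $0$ in probability. So any such law equals $\lim\mu_n=\mu$. This uniqueness implies that $\mu$ is invariant for all times.

**(c)** Given a solution $(X,U)$, obtain $U'$ by changing the sign of the increments of $B$ on $[0,1]$. Then $(X,U')$ has the same law as $(X,U)$, and
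$$U_n-U_n'=J_{1,n}\,\Xi,\qquad \Xi=2J_1\int_0^1J_s^{-1}\Gamma(X_s)\,dB_s.$$
By (H2), $\Xi$ has all moments whenever $X_0$ does. Given $(X_0,W)$, it is Gaussian. Its covariance is nondegenerate whenever $X$ visits the open set where $\Gamma$ has rank $d$ during $[0,1]$. This has positive probability. So Lemma 5(ii) gives
$$\mathbb E\psi_q(X_1,\Xi)>0\qquad\text{for every finite }q\ge p_*.$$

Suppose $p_*<\infty$ and $\mathbb E|U_\infty|^{p_*}<\infty$. Take $(X,U)$ stationary. Then the variables $|J_{1,n}\Xi|^{p_*}=|U_n-U_n'|^{p_*}$ are uniformly integrable. They tend to $0$ in probability, by Lemma 5(i) at a smaller exponent. So their means tend to $0$. Since $\Lambda(p_*)=0$, this contradicts Lemma 5(iii). Together with (b), this proves the moment threshold.

Now start $(X,U)$ from $(x_0,0)$. The variable $U_1$ is not almost surely zero. By Lemma 12(iii), $\|Y_1-X_1\|_p\ge c\varepsilon$ for every $p$. For $q>p_*$ we have $\Lambda(q)>0$, and (8) gives
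$$\mathbb E\psi_q(X_n,U_n)\ge c\,\mathbb E\psi_q(X_n,U_n-U_n')=c\,e^{\Lambda(q)(n-1)}\mathbb E\psi_q(X_1,\Xi)\to\infty.$$
By Lemmas 11 and 12, Proposition 13 applies with $Z_n=Y_n$. It gives $\sup_n\|Y_n-X_n\|_p\ge\varepsilon^{\vartheta+q'/p}$ for all $\vartheta>0$, all $q'>p_*$ and small $\varepsilon$. These two lower bounds match part (a). ∎

## 9. Proof of Corollary 3

**(a)** This follows from Lemmas 6 and 9 and Theorem 2(a).

**(b)** By Theorem 1, it suffices to show that $p_*=\infty$ exactly when $\Phi$ is convex. If $\Phi$ is convex, then $\|J_t\|\le1$, so $\Lambda\le0$. Lemma 8 then forces $p_*=\infty$.

Otherwise, some symmetric matrix $\nabla f(z)$ has top eigenvalue $\mu>0$. Let $\mu'\in[0,\mu)$ be an upper bound for its smaller eigenvalues. Split $J_tv=u_1+u_2$ into the component in the top eigenspace and the orthogonal component. As long as $\|\nabla f(X_t)-\nabla f(z)\|\le(\mu-\mu')/2$,
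$$\frac d{dt}\big(|u_1|^2-|u_2|^2\big)\ge(\mu+\mu')\big(|u_1|^2-|u_2|^2\big).$$
So $\|J_n\|\ge e^{\mu n/2}$ if $X$ stays in a small ball around $z$ up to time $n$. By ellipticity and the Markov property, the stationary process does this with probability at least $e^{-Cn}$. Hence $\Lambda(p)\ge p\mu/2-C$, and $p_*<\infty$.

**(c)** The lower bound is part (a). Here $J_t=\exp\int_0^tf'(X_s)\,ds$. The Feynman–Kac semigroup $T_tu(x)=\mathbb E[J_t(x)^pu(\varphi_tx)]$ is self-adjoint on $L^2(\pi)$. Let $u\in C_c^\infty$ have norm one. The spectral theorem and Jensen's inequality give
$$\|u\|_\infty^2\int\mathbb EJ_t^p\,d\pi\ \ge\ \langle u,T_tu\rangle\ \ge\ \exp\Big(t\int\big(pf'u^2-\tfrac{\sigma^2}2u'^2\big)\,d\pi\Big).$$
Substitute $\phi=u\sqrt{d\pi/dx}$ and integrate by parts:
$$\Lambda(p)\ge\int\Big(-\frac{\sigma^2}2\phi'^2-\frac{f^2}{2\sigma^2}\phi^2+\big(p-\tfrac12\big)f'\phi^2\Big)dx.$$
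By approximation, we may take $\phi^2$ to be the $N(0,s)$ density with $s=\sigma^2/2$. For $f=x-x^3$,
$$\int\phi'^2=\frac1{4s},\qquad\int f^2\phi^2=s-6s^2+15s^3,\qquad\int f'\phi^2=1-3s.$$
Therefore
$$\Lambda(p)\ge(p-1)\Big(1-\frac{3\sigma^2}2\Big)-\frac{15\sigma^4}{16}.$$
The right side is nonnegative for $p\ge1+15\sigma^4/(16-24\sigma^2)$, which gives the stated bound on $p_*$. ∎
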